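\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\essinf}{\operatorname*{ess\,inf}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\rmr{\mathrm{r}}

\begin{document}

\title[A short proof of upper tail large deviations]{A Short Proof of the Upper Tail Large Deviations for \\ the Real, Complex and Symplectic Elliptic Ginibre Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Byun, Lee and Oh determined the exponential rate of the probability that a real, complex or symplectic elliptic Ginibre matrix has an eigenvalue in a given measurable set away from the limiting ellipse. We give a short proof of their theorem that treats the three symmetry classes together and uses nothing about the ensembles beyond their joint eigenvalue densities. The upper bound comes from the fact that the one-point function has total mass at most $N$, and the lower bound is deduced from the upper bound by Harnack's inequality. The assumption that $N$ is even in the real case is not needed.
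\end{abstract}

\maketitle

\section{Introduction}

The probability that one eigenvalue of a large Gaussian matrix separates from the others is a classical object in random matrix theory. For the Gaussian orthogonal, unitary and symplectic ensembles, it decays exponentially in the dimension $N$. The rate is the energy needed to pull one charge out of the semicircle law; see \cite{BDG01,MV09}.

For non-Hermitian matrices, the corresponding observables are the \textit{spectral radius} and the \textit{rightmost eigenvalue}. Upper tails of the spectral radius of the complex Ginibre ensemble were obtained in \cite{CMV16,LGMS18}, and Xu and Zeng \cite{XZ25} treated both observables for the real and complex Ginibre ensembles. Garcia \cite{Ga17} studied the eigenvalues of largest real part of the real elliptic ensemble, by way of the large deviation principle at speed $N^2$ for the empirical measure. We also refer to \cite{Bl14} for outliers of planar $\beta$-ensembles and to \cite{Ha26} for matrices with independent non-Gaussian entries.

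Byun, Lee and Oh \cite{BLO26} settled the problem for the elliptic Ginibre ensembles in all three symmetry classes, and for every measurable set bounded away from the limiting spectrum. To our knowledge, theirs is the only earlier proof in this generality. It starts from the determinantal and Pfaffian kernels, written in terms of planar orthogonal and skew-orthogonal polynomials. These are reduced by a separate identity in each class, and then analysed by strong asymptotics of the Hermite polynomials, Laplace's method and steepest descent. The outcome includes the exact prefactors of the one-point functions, which we do not recover here.

In this note, we show that the large deviation theorem itself requires none of these tools. We also use neither the elliptic law nor any concentration estimate. The proof has three steps.
\begin{itemize}
\item Up to explicit factors, each one-point function is a moment of a normalised characteristic polynomial $f$. This function is holomorphic outside the unit disc and satisfies $f(\infty)=1$ (Lemma~\ref{Lem_one point}).
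\smallskip
\item There are only $N$ eigenvalues, so $f$ is at most polynomially large in mean square on some circle very close to the unit circle. The same then holds further out (Lemma~\ref{Lem_sup}). This gives the upper bound.
\smallskip
\item By the upper bound, $f$ typically has no zeros away from the unit disc. Since $f(\infty)=1$, Harnack's inequality shows that $f$ is at worst polynomially small there. This gives the lower bound.
\end{itemize}

Several of these ideas have a history. Expressing eigenvalue densities through characteristic polynomials of a smaller matrix goes back to \cite{EKS94,Ed97}. For the complex ensemble, the function $f$ is essentially that of Fran\c{c}ois and Garc\'ia-Zelada \cite{FG23}, who built on \cite{BCG22} and bounded its second moment by Hermite kernel asymptotics. The second step is a variant of the exterior estimate for planar Coulomb gases, which combines the total mass with the maximum principle; see Ameur \cite{Am21} and also \cite{Th25}. Bounding a zero-free function from below by Harnack's inequality is a standard device of function theory. The passage from one-point functions to probabilities is the one used in \cite{XZ25,BLO26}. Our contribution is to observe that the second step can be carried out at once for all three classes, including the real eigenvalues, and that it already implies the matching lower bound.

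\section{Main results}

Let $\mathcal G$ be an $N\times N$ matrix whose entries are independent standard real, complex or quaternionic Gaussians, scaled so that $\E|\mathcal G_{jk}|^2=1/N$. Put $\beta=1,2,4$ in the respective cases. For a fixed $\tau\in[0,1)$, the elliptic Ginibre matrix is
\begin{equation}\label{def X}
\mathcal X:=\frac{\sqrt{1+\tau}}{2}(\mathcal G+\mathcal G^\dagger)+\frac{\sqrt{1-\tau}}{2}(\mathcal G-\mathcal G^\dagger),
\end{equation}
and the three ensembles are called the eGinOE, eGinUE and eGinSE. We write $z_1,\dots,z_N$ for the eigenvalues. In the eGinSE, the $2N\times 2N$ complex representation has $N$ conjugate pairs of eigenvalues, and $z_j$ is a randomly chosen member of the $j$-th pair. The potential and the droplet are
\[
V(x+iy):=\frac{x^2}{1+\tau}+\frac{y^2}{1-\tau},\qquad
E:=\Big\{x+iy:\frac{x^2}{(1+\tau)^2}+\frac{y^2}{(1-\tau)^2}\le1\Big\}.
\]

\subsection{Spectral radius and rightmost eigenvalue}

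The two theorems below are Theorems 2.1 and 2.2 of \cite{BLO26}, where $N$ is assumed even for the eGinOE. Here $N$ runs through all positive integers.

\begin{theorem}[\textbf{Spectral radius and rightmost eigenvalue}]\label{Thm_extremal}
In each of the three ensembles, for every $s>1+\tau$,
\[
\lim_{N\to\infty}\frac1{\beta N}\log\P\Big[\max_j|z_j|\ge s\Big]
=\lim_{N\to\infty}\frac1{\beta N}\log\P\Big[\max_j\re z_j\ge s\Big]=-\Phi_\tau(s),
\]
where
\[
\Phi_\tau(s):=\frac12\Big(\frac1{1+\tau}-\frac1{2\tau}\Big)s^2+\frac{s\sqrt{s^2-4\tau}}{4\tau}-\log\frac{s+\sqrt{s^2-4\tau}}2
\]
for $\tau>0$, and $\Phi_0(s):=\frac12(s^2-1)-\log s$ is its limit as $\tau\to0$.
\end{theorem}

\subsection{General sets}

The Joukowsky map $u\mapsto u+\tau/u$ sends $\{|u|>1\}$ conformally onto $E^c$, with inverse $\psi(z)=\frac12(z+\sqrt{z^2-4\tau})$. For $z\in E^c$, define
\begin{equation}\label{def Omega}
\Omega(z):=V(z)-\re\frac{z}{\psi(z)}-2\log|\psi(z)|.
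\end{equation}
Since $\tau/\psi(s)=\frac12(s-\sqrt{s^2-4\tau})$, we have $\Omega(s)=2\Phi_\tau(s)$ for $s>1+\tau$.

\begin{theorem}[\textbf{An eigenvalue in a general set}]\label{Thm_general}
Let $U\subset\C$ be a measurable set at positive distance from $E$. For the eGinUE and eGinSE,
\[
\lim_{N\to\infty}\frac1{\beta N}\log\P\big[z_j\in U\textup{ for some }j\big]=-\frac12\essinf_{U}\Omega .
\]
For the eGinOE,
\[
\lim_{N\to\infty}\frac1{N}\log\P\big[z_j\in U\textup{ for some }j\big]
=-\min\Big\{\essinf_{U\setminus\R}\Omega,\ \frac12\essinf_{U\cap\R}\Omega\Big\}.
\]
On $U\cap\R$, measurability and the essential infimum refer to length; elsewhere they refer to area. The essential infimum over a null set is $+\infty$.
\end{theorem}

\subsection{Bounds on the one-point functions outside the droplet}

Let $R_N(z)$ be the mean density, with respect to area, of the non-real points among $z_1,\dots,z_N$. For the eGinOE, let $R_N^\rmr(x)$ be the mean density of the real ones. To treat the three classes together, we use the following notation.
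\begin{equation}\label{table}
\begin{array}{c|ccc}
 & \gamma & d & w(y)\\ \hline
\textup{eGinOE} & 1 & 2 & \min\{1,\sqrt N|y|\}\\
\textup{eGinUE} & 1 & 1 & 1\\
\textup{eGinSE} & 2 & 1 & y^2
\end{array}
\end{equation}
In every case, $\beta d/2=\gamma$ and $w(y)\ge\min\{1,y^2\}$.

\begin{proposition}[\textbf{One-point functions up to powers of $N$}]\label{Prop_bounds}
For each $r>1$, there is $K>0$ such that for all large $N$,
\begin{alignat}{2}
N^{-K}|z|^{-4}\min\{1,(\im z)^2\}&\le e^{\gamma N\Omega(z)}R_N(z)&&\le N^K,\label{bound planar}\\
N^{-K}|x|^{-4}&\le e^{N\Omega(x)/2}R_N^\rmr(x)&&\le N^K,\label{bound real}
\end{alignat}
for all $z\in E^c$ with $|\psi(z)|\ge r$ and all real $x\in E^c$ with $|\psi(x)|\ge r$.
\end{proposition}

\subsection*{Plan of the paper}
Section~\ref{Sec_finite} expresses the one-point functions through the normalised characteristic polynomial. Section~\ref{Sec_large} proves Proposition~\ref{Prop_bounds} and then the two theorems. Throughout, $N$ is large, and $c,C>0$ denote constants depending only on $\tau$ and $r$. We write $a\asymp b$ for $cb\le a\le Cb$.

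\section{Exact formulas for finite \texorpdfstring{$N$}{N}}\label{Sec_finite}

\subsection{Joint densities}

Let $\mathcal X_n$ be defined as in \eqref{def X}, with size $n$ but with entries of $\mathcal G$ still of variance $1/N$. Thus $\mathcal X_N=\mathcal X$. Let $R_n$ and $R_n^\rmr$ be its one-point functions, and let $P_n$ be its characteristic polynomial, taken in the complex representation when $\beta=4$. Then $P_n$ is monic of degree $\gamma n$.

We recall the classical joint eigenvalue densities \cite{Gi65,LS91,Ed97,Ka02}; see \cite{BF25} for a survey. With $a_1=1$, $a_2=\pi$ and $a_4=2\pi$, put
\begin{equation}\label{def Z}
Z_n:=\prod_{l=1}^n a_\beta\,(1+\tau)^{1/2}(1-\tau)^{(\beta-1)/2}\,\frac{\Gamma(\beta l/2)}{(\beta N/2)^{\beta l/2}} .
\end{equation}
For the eGinUE and eGinSE, the densities on $\C^n$ are respectively
\begin{gather}
\frac1{n!\,Z_n}\prod_{j<k}|z_j-z_k|^2\prod_j e^{-NV(z_j)},\label{jpdf U}\\
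\frac1{n!\,Z_n}\prod_{j<k}|z_j-z_k|^2|z_j-\bar z_k|^2\prod_j|z_j-\bar z_j|^2e^{-2NV(z_j)}.\label{jpdf S}
\end{gather}
For the eGinOE with $n=k+2m$, the density of $k$ real eigenvalues $x_j$ and $m$ conjugate pairs $z_j,\bar z_j$ is
\begin{equation}\label{jpdf O}
\frac{|\Delta|}{k!\,m!\,Z_n}\prod_{j=1}^k e^{-NV(x_j)/2}\prod_{j=1}^m e^{-NV(z_j)}\,\vartheta(\kappa|\im z_j|)
\qquad\textup{on }\R^k\times\C^m .
\end{equation}
Here $\Delta$ is the Vandermonde product of all $n$ eigenvalues, $\kappa:=\sqrt{2N/(1-\tau^2)}$, and
\[
\vartheta(t):=e^{t^2}\erfc(t)=\frac2{\sqrt\pi}\int_0^\infty e^{-\xi^2-2\xi t}\,d\xi\asymp\frac1{1+t},\qquad t\ge0.
\]
Formula \eqref{jpdf O} holds for $n$ of either parity. It is the one in \cite[Section~2]{FN08} with $b=N/(1+\tau)$, where a factor $2^m$ appears because each $z_j$ is restricted to the upper half-plane.

\begin{remark}[Reduction to $\tau=0$]
These formulas, including the constants, follow from the Ginibre case. Let $N'=N/(1-\tau^2)$. Let $p=n+\beta n(n-1)/2$ and $q=\beta n^2-p$ be the real dimensions of the Hermitian and anti-Hermitian matrices. Comparing Gaussian densities shows that the law of $\mathcal X_n$ has density
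\[
(1-\tau)^{p/2}(1+\tau)^{q/2}\exp\Big(\frac{\beta N'\tau}2\sum_{j=1}^n\re z_j^2\Big)
\]
with respect to the Ginibre law of variance $1/N'$, and this factor depends only on the eigenvalues.
\end{remark}

\subsection{The rate function in polar coordinates}

From now on, $z=x+iy=u+\tau/u$ with $u=\psi(z)=\rho e^{i\theta}$ and $\rho>1$. Then
\begin{equation}\label{coordinates}
x=\Big(\rho+\frac\tau\rho\Big)\cos\theta,\qquad y=\Big(\rho-\frac\tau\rho\Big)\sin\theta,\qquad d^2z=\Big|1-\frac\tau{u^2}\Big|^2\rho\,d\rho\,d\theta ,
\end{equation}
and \eqref{def Omega} reads
\begin{equation}\label{Omega u}
\Omega(z)=V(z)-1-\tau\re u^{-2}-2\log|u| .
\end{equation}
Insert \eqref{coordinates} and collect the coefficients of $\cos^2\theta$ and $\sin^2\theta$. This gives
\begin{align}
\Omega(z)&=(\rho^2-1)\Big(\frac{1+\tau\rho^{-2}}{1+\tau}\cos^2\theta+\frac{1-\tau\rho^{-2}}{1-\tau}\sin^2\theta\Big)-2\log\rho\notag\\
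&=h(\rho)+\frac{2\tau}{1-\tau^2}\Big(\rho-\frac1\rho\Big)^2\sin^2\theta,\label{Omega polar}
\end{align}
where
\[
h(\rho):=\frac{(\rho^2-1)(1+\tau\rho^{-2})}{1+\tau}-2\log\rho,\qquad
h'(\rho)=\frac{2(\rho^2-1)(\rho^2-\tau)}{(1+\tau)\rho^3}.
\]
Thus $h(1)=h'(1)=0$, and $h$ is strictly increasing and grows quadratically. In particular, $\Omega\ge h(\rho)>0$, and $\Omega\le C(\rho-1)^2$ for $\rho\le2$. Moreover, $e^{-\Omega/2}$ is integrable both on $E^c$ and on $\R\setminus E$.

\subsection{The one-point functions}

Define the normalised characteristic polynomial
\[
f_n(u):=u^{-\gamma n}\,e^{-\gamma N\tau/(2u^2)}\,P_n(u+\tau/u).
\]
It is an entire function of $1/u$, and $f_n(\infty)=1$ because $P_n$ is monic.

\begin{lemma}\label{Lem_one point}
For $n\in\{N-2,N-1\}$, uniformly in $z\in E^c$,
\begin{equation}\label{R via f}
R_{n+d}(z)\asymp\sqrt N\,w(y)\,|u|^{-2\gamma(N-n)}\,e^{-\gamma N\Omega(z)}\,\E|f_n(u)|^2 .
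\end{equation}
For the eGinOE, uniformly in $x=u+\tau/u\in\R\setminus E$,
\begin{equation}\label{Rr via f}
R_N^\rmr(x)\asymp\sqrt N\,|u|^{-1}\,e^{-N\Omega(x)/2}\,\E|f_{N-1}(u)| .
\end{equation}
\end{lemma}

\begin{proof}
In \eqref{jpdf U}--\eqref{jpdf O}, fix one eigenvalue or one conjugate pair, and integrate out the others. For the eGinOE, also sum over $k$, and count both members of each pair. This gives
\begin{align*}
R_{n+d}(z)&=\frac{Z_n}{Z_{n+d}}\,e^{-\gamma NV(z)}\,\E|P_n(z)|^2\times
\begin{cases}4|y|\,\vartheta(\kappa|y|)&\textup{for the eGinOE},\\ 1&\textup{for the eGinUE},\\ 4y^2&\textup{for the eGinSE},\end{cases}\\
R_N^\rmr(x)&=\frac{Z_{N-1}}{Z_N}\,e^{-NV(x)/2}\,\E|P_{N-1}(x)| .
\end{align*}
By Stirling's formula, the $l$-th factor of \eqref{def Z} is $\asymp N^{-1/2}e^{-\beta N/2}$ when $|l-N|\le1$. Hence $Z_n/Z_{n+d}\asymp N^{d/2}e^{\gamma N}$. For the eGinOE, we also have $Z_{N-1}/Z_N\asymp\sqrt N e^{N/2}$ and $|y|\vartheta(\kappa|y|)\asymp N^{-1/2}w(y)$. Finally, \eqref{Omega u} gives
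\[
e^{\gamma N}e^{-\gamma NV(z)}|P_n(z)|^2=|u|^{-2\gamma(N-n)}e^{-\gamma N\Omega(z)}|f_n(u)|^2 .
\]
This identity yields \eqref{R via f}, and its square root yields \eqref{Rr via f}.
\end{proof}

\section{Large-\texorpdfstring{$N$}{N} analysis}\label{Sec_large}

\subsection{Bounds on the one-point functions}

The following estimate takes the place of the Hermite asymptotics.

\begin{lemma}\label{Lem_sup}
For each $r>1$ and $n\in\{N-2,N-1\}$, we have $\E\sup_{|v|\ge r}|f_n(v)|^2\le CN$.
\end{lemma}

\begin{proof}
The total mass of $R_{n+d}$ is at most $n+d\le N+1$. Consider the part of it that lies in the ring $1<\rho<1+N^{-1/2}$. There $N\Omega\le C$, and by \eqref{coordinates},
\[
w(y)\ge\min\{1,y^2\}\ge(1-\tau)^2\sin^2\theta,\qquad d^2z\ge(1-\tau)^2\,d\rho\,d\theta .
\]
Therefore \eqref{R via f} gives
\[
N+1\ge c\sqrt N\int_1^{1+N^{-1/2}}\E\,I(\rho)\,d\rho,\qquad
I(\rho):=\int_0^{2\pi}|f_n(\rho e^{i\theta})|^2\sin^2\theta\,d\theta .
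\]
So we can fix a non-random $\rho\in(1,1+N^{-1/2})$ with $\E\,I(\rho)\le CN$. Since $N$ is large, $\rho^2\le r$.

To absorb the weight $\sin^2\theta$, consider
\[
F(v):=\Big(1-\frac{\rho^2}{v^2}\Big)f_n(v)=\sum_{k\ge0}b_k\Big(\frac\rho v\Big)^k .
\]
At $v=\rho e^{i\theta}$, we have $|F|=2|\sin\theta|\,|f_n|$. Parseval's identity thus gives $\sum_k|b_k|^2=\frac2\pi I(\rho)$. For $|v|\ge r$, we have $|\rho/v|^2\le1/r$, so by the Cauchy--Schwarz inequality,
\[
\Big(1-\frac1r\Big)^2|f_n(v)|^2\le|F(v)|^2\le\Big(1-\frac1r\Big)^{-1}\frac2\pi\,I(\rho).
\]
Take the supremum over $v$ and then the expectation.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_bounds}]
We use \eqref{R via f} with $n=N-d$, together with \eqref{Rr via f}. By \eqref{table} and the inequalities $|y|\le|u|$ and $|z|\ge(1-\tau)|u|$, their prefactors satisfy
\[
c\,|z|^{-4}\min\{1,y^2\}\le w(y)|u|^{-2\gamma d}\le1,\qquad c\,|x|^{-4}\le|u|^{-1}\le1 .
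\]
It therefore suffices to bound $\E|f_n(u)|$ and $\E|f_n(u)|^2$ from above and below by powers of $N$, uniformly for $|u|\ge r$ and $n\in\{N-2,N-1\}$.

\smallskip
\noindent\textit{Upper bounds.} By Lemma~\ref{Lem_sup}, $(\E|f_n(u)|)^2\le\E|f_n(u)|^2\le CN$. This proves the upper bounds in \eqref{bound planar} and \eqref{bound real}, for every $r>1$.

\smallskip
\noindent\textit{Lower bounds.} Put $t:=\sqrt r$. Let $E_t$ be the filled ellipse with semi-axes $t\pm\tau/t$, whose complement is $\{|\psi|>t\}$. Outside $E_t$, we have
\[
e^{-\gamma N\Omega}\le e^{-N\Omega/2}\le e^{-(N-1)h(t)/2}\,e^{-\Omega/2}.
\]
By the upper bounds with $t$ in place of $r$, the mean number of eigenvalues of $\mathcal X_N$ outside $E_t$ thus tends to zero. So the spectrum of $\mathcal X_N$ lies in $E_t$ with probability tending to one. The same holds for $\mathcal X_n$ with $n\in\{N-2,N-1\}$. Indeed, $\mathcal X_n$ is $\sqrt{n/N}$ times the matrix \eqref{def X} of dimension $n$, and $\sqrt{n/N}\,E_t\subset E_t$. In addition, Lemma~\ref{Lem_sup} and Markov's inequality give $\sup_{|v|\ge t}|f_n(v)|\le N$ with probability at least $1-C/N$.

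Hence, with probability at least $1/2$, we have $0<|f_n|\le N$ on $\{|v|>t\}$. On this event,
\[
H:=\log\frac N{|f_n|}
\]
is non-negative and harmonic on the disc $\{|v|>t\}\cup\{\infty\}$, and $H(\infty)=\log N$. For $|u|\ge r=t^2$, Harnack's inequality in the variable $t/v$ gives
\[
H(u)\le\frac{|u|+t}{|u|-t}\,H(\infty)\le\frac{t+1}{t-1}\log N,
\]
that is, $|f_n(u)|\ge N^{-2/(t-1)}$. Consequently,
\[
\big(\E|f_n(u)|^2\big)^{1/2}\ge\E|f_n(u)|\ge\tfrac12N^{-2/(t-1)},
\]
which proves the lower bounds.
\end{proof}

\subsection{Proof of Theorems~\ref{Thm_extremal} and~\ref{Thm_general}}

\begin{proof}[Proof of Theorem~\ref{Thm_general}]
Let $Y$ be the number of indices $j$ with $z_j\in U$. Since $Y\in\{0,1,\dots,N\}$,
\[
\frac1N\,\E Y\le\P[Y\ge1]\le\E Y,\qquad
\E Y=\int_{U\setminus\R}R_N(z)\,d^2z+\int_{U\cap\R}R_N^\rmr(x)\,dx ,
\]
where the last integral is present only for the eGinOE. As $U$ is at positive distance from $E$, there is $r>1$ with $|\psi|\ge r$ on $U$. Then \eqref{bound planar} gives
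\[
N^{-K}\int_{U\setminus\R}e^{-\gamma N\Omega}\,d\mu_1\le\int_{U\setminus\R}R_N\,d^2z\le N^K\int_{U\setminus\R}e^{-(\gamma N-1)\Omega}\,d\mu_2 ,
\]
where $d\mu_1=|z|^{-4}\min\{1,y^2\}\,d^2z$ and $d\mu_2=e^{-\Omega}\,d^2z$. On $U\setminus\R$, both measures are finite and have the same null sets as area.

For a finite measure, the $L^p$ norms of the bounded function $e^{-\Omega}$ converge to its $L^\infty$ norm as $p\to\infty$. Therefore
\[
\lim_{N\to\infty}\frac1N\log\int_{U\setminus\R}R_N\,d^2z=-\gamma\essinf_{U\setminus\R}\Omega ,
\]
both sides being $-\infty$ if $U\setminus\R$ has zero area. The same argument applies to \eqref{bound real}, with the finite measures $|x|^{-4}\,dx$ and $e^{-\Omega/2}\,dx$ on $U\cap\R$, and gives
\[
\lim_{N\to\infty}\frac1N\log\int_{U\cap\R}R_N^\rmr\,dx=-\frac12\essinf_{U\cap\R}\Omega .
\]
For the eGinUE and eGinSE, the first limit is the assertion, since $\gamma=\beta/2$. For the eGinOE, we have $\gamma=1$, and the exponential rate of the sum is the larger of the two limits.
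\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_extremal}]
Let $U=\{|z|\ge s\}$ or $U=\{\re z\ge s\}$. For $z\in U$, we have $\rho+\tau/\rho\ge|z|\ge s$, and hence $\rho\ge\psi(s)$. By \eqref{Omega polar} and the monotonicity of $h$,
\[
\Omega(z)\ge h(\rho)\ge h(\psi(s))=\Omega(s).
\]
Every neighbourhood of $s$ meets $U\setminus\R$ in a set of positive area and $U\cap\R$ in a set of positive length. Since $\Omega$ is continuous, all the essential infima in Theorem~\ref{Thm_general} equal $\Omega(s)=2\Phi_\tau(s)$, and the result follows.
\end{proof}

\end{document}
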